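\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Cp}{\mathcal C_\phi}
\newcommand{\dos}{\mathcal N}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\begin{document}
\title{An integral test for eigenvalues of one-dimensional quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger operators obtained by sampling a Sturmian hull with a function of prescribed modulus of continuity, and we determine the individual elements of the hull at which an eigenvalue can occur. Under a mild hypothesis, which cannot be omitted, they are exactly the points around which the logarithm of the modulus is integrable against the invariant measure.
\end{abstract}

\section{Introduction}
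This paper is concerned with the point spectrum of the operators
\begin{equation}\label{op}
(H_\omega u)(n)=u(n+1)+u(n-1)+f(T^n\omega)u(n),\qquad \omega\in\Omega,
\end{equation}
in $\ell^2(\ZZ)$. Here $\Omega\subset\{0,1\}^\ZZ$ is the Sturmian hull with irrational rotation number $\alpha\in(0,1)$, that is, the closure of the set of sequences
\[
v_\theta(n)=\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1),\qquad\theta\in[0,1).
\]
The map $T$ is the shift and $f:\Omega\to\RR$ is continuous. We write $\mu$ for the unique invariant probability measure and $q_k$ for the continued fraction denominators of $\alpha$. The usual quasicrystal model is $f(\omega)=\lambda\omega_0$.

For that model, eigenvalues were first excluded for special or generic $\omega$ \cite{suto,bist,hks} and for almost every $\omega$ \cite{dp,kam}. Damanik and Lenz \cite{dl1} excluded them for every $\omega$, provided the partial quotients of $\alpha$ obey $\limsup a_k\ne2$. Damanik, Killip and Lenz \cite{dkl} removed this restriction. The extension to quasi-Sturmian potentials in \cite{dl4} covers all locally constant $f$; see \cite{hp} for almost sure results on other codings of rotations. For generic continuous $f$ the spectrum has measure zero \cite{dl22}. However, continuity alone does not prevent eigenvalues. Jitomirskaya, Levi and Stoiber \cite{jls} show that, for Diophantine $\alpha$, smoothing one jump of $\lambda\chi_{[1-\alpha,1)}$ produces almost sure localization, and the smoothed function is continuous on $\Omega$.

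We ask how regular $f$ has to be in order to exclude eigenvalues at a \emph{given} $\omega$. Let $\phi:[0,\infty)\to[0,\infty)$ be concave, increasing and unbounded, with $\phi(0)=0$. Put
\[
r(\omega,\omega')=\inf\{|n|:\omega_n\ne\omega'_n\},
\]
and let $\Cp$ be the set of real functions $f$ such that, for some $C_f$,
\[
|f(\omega)-f(\omega')|\le C_f\,e^{-\phi(r(\omega,\omega'))}\qquad\text{for all }\omega,\omega'\in\Omega .
\]
Let $\rho_k(\omega)$ be the largest $n$ for which $\omega_{-n}\dots\omega_n$ has period $q_k$. (Every word of length at most $q$ has period $q$.)

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{H}
\text{either}\quad \sum_k\frac{\phi(q_k)}{q_k}<\infty\quad\text{or}\quad \lim_{k\to\infty}\Big(\frac{\phi(q_k)}{q_k}\Big)^{1/k}=1. \tag{H}
\end{equation}
Then, for every $\omega\in\Omega$, the following are equivalent.
\begin{itemize}
\item[(i)] For every $f\in\Cp$, the operator $H_\omega$ has no eigenvalues.
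\item[(ii)] $\displaystyle\int_\Omega\phi(r(\omega,\omega'))\,d\mu(\omega')=\infty$.
\item[(iii)] $\displaystyle\sum_k\phi(\rho_k(\omega))/q_k=\infty$.
\end{itemize}
If the integral is finite, then $f=-\lambda e^{-\phi(r(\omega,\cdot))}$ belongs to $\Cp$ and, for all large $\lambda$, gives $H_\omega$ an exponentially decaying eigenfunction.
\end{theorem}

\noindent{\it Remarks.}
\begin{enumerate}
\item For $\phi(t)=ct$, both (H) and (iii) hold for all $\alpha$ and $\omega$. Thus a sampling function that is H\"older continuous in the metric $2^{-r}$ never produces an eigenvalue. This special case contains the theorems on absence of eigenvalues in \cite{dl1,dkl}.
\item Hypothesis (H) also holds for every $\alpha$ if $\int_1^\infty\phi(t)t^{-2}dt<\infty$. If $\log q_k=O(k)$, as is the case for almost every $\alpha$ and for the golden mean, it holds whenever $\log\phi(t)/\log t$ has a limit. It is used only to deduce (i) from (iii).
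\item Gordon's lemma \cite{gordon} requires individual terms of the series in (iii) to be large. Here they may tend to zero. Convergence conditions of a similar form are familiar from KAM constructions of localized almost periodic operators \cite{poschel}.
\end{enumerate}

The test yields both the uniform and the almost sure threshold.

\begin{coro}\label{cor}
Assume {\rm(H)}, and let $\mathcal E$ be the set of $\omega$ such that $H_\omega$ has an eigenvalue for some $f\in\Cp$.
\begin{itemize}
\item[(a)] $\mathcal E$ is empty if and only if $\sum_k\phi(q_k)/q_k=\infty$.
\item[(b)] If $\sum_k\phi(q_{k+1})/q_k<\infty$, then $\mathcal E=\Omega$. Otherwise $\mathcal E$ is meager and $\mu(\mathcal E)=0$.
\end{itemize}
\end{coro}

One would like to have Theorem \ref{main} without (H). That statement is false, even for very regular $\phi$.

\begin{theorem}\label{counter}
Suppose $\phi(t)/t\to0$ and $\phi(t)\ge t/\log t$ for large $t$. Then there is an $\alpha$ such that {\rm(ii)} holds on all of $\Omega$, and yet $H_\omega$ has an eigenvalue for some $\omega\in\Omega$ and some $f\in\Cp$.
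\end{theorem}

Section 2 collects facts on Sturmian words and proves the equivalence of (ii) and (iii). Section 3 bounds transfer matrices on the spectrum. Eigenvalues are excluded in Section 4 and constructed in Section 5, where the proofs of the results above are completed.

\section{Basic properties of Sturmian hulls}
Let $\alpha=[a_1,a_2,\dots]$, with convergents $p_k/q_k$, and define
\[
s_{-1}=1,\quad s_0=0,\quad s_1=s_0^{a_1-1}s_{-1},\quad s_k=s_{k-1}^{a_k}s_{k-2}\quad(k\ge2).
\]
Then $|s_k|=q_k$ for $k\ge0$. Since $q_{k+2}\ge2q_k$,
\begin{equation}\label{geom}
\sum_{j\ge k}1/q_j\le4/q_k .
\end{equation}
A \emph{factor} is a finite word occurring in some, hence every, element of $\Omega$. For a real number $x$, $\|x\|$ is its distance to $\ZZ$.

\begin{prop}\label{basic}
Let $k\ge2$.
\begin{itemize}
\item[(a)] There are $n+1$ factors of length $n$. Every factor of length less than $q_k$ occurs in every factor of length $3q_k$.
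\item[(b)] Every $\omega\in\Omega$ is a concatenation of blocks $s_k$ and $s_{k-1}$, in which both occur and each $s_{k-1}$ is followed by $s_k$.
\item[(c)] The $\theta$ for which $v_\theta(-n)\dots v_\theta(n)$ equals a given factor form one of the half-open arcs into which the points $j\alpha$, $-n-1\le j\le n$, cut the circle. Its length is the frequency of the factor.
\item[(d)] $d_k:=\|q_k\alpha\|<1/q_{k+1}$, and $\|m\alpha\|\ge d_k$ for $0<|m|<q_{k+1}$.
\end{itemize}
\end{prop}
\begin{proof}
See \cite{mh,loth} for (a) and (c), \cite[Section 3]{dl1} for (b), and \cite{khin} for (d).
\end{proof}

Fix $\omega$. Let $\mu_n$ be the frequency of $\omega_{-n}\dots\omega_n$, and let $R_n$ be the least distance between two of its occurrences. Then $\mu_n\le1/R_n$ and $R_n$ is nondecreasing. Put $R_{-1}=1$.

\begin{lemma}\label{freq}
For all large $k$ we have $q_k/2-1\le\rho_k<\frac32q_{k+1}$. Moreover, $R_n\ge q_{k+1}$ if $n>\rho_k$, and $\mu_n\ge1/(2q_k)$ if $n\le\rho_k/8$.
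\end{lemma}
\begin{proof}
The lower bound on $\rho_k$ is trivial. A factor of length $3q_{k+1}$ contains $q_{k+1}$ different words of length $q_{k+1}-1$, so it cannot have period $q_k$. This gives the upper bound.

If $\mu_n>d_k$, the corresponding arc contains two points $\theta$ and $\theta+q_k\alpha$. The word then occurs twice at distance $q_k$, so it has period $q_k$. Hence $n>\rho_k$ implies $\mu_n\le d_k$, and $R_n\ge q_{k+1}$ by Proposition \ref{basic}(d).

Finally, suppose $n\le\rho_k/8$ and $\mu_n<1/(2q_k)$. The arc has endpoints $j\alpha$ and $(j+m)\alpha$, where $0<m\le2n+1\le q_{k+1}/2$ and $\|m\alpha\|=\mu_n$. Since $|m\alpha-mp_k/q_k|<1/(2q_k)$, the number $m$ is a multiple of $q_k$. As $(j+q_k)\alpha$ is not interior to the arc, $m=q_k$ and $\mu_n=d_k$. But now $n+q_k\le3n+1\le\rho_k$, so the word occurs twice at distance $q_k$. This is impossible for a half-open arc of length $d_k$.
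\end{proof}

We use without comment that $\phi$ is subadditive, that $\phi(t)/t$ is nonincreasing, and that $\phi(ct)\ge c\phi(t)$ for $0\le c\le1$.

\begin{lemma}\label{equiv}
The integral in {\rm(ii)}, the series in {\rm(iii)}, and
\[
\Gamma=\sum_{n\ge0}\frac{\phi(n+1)-\phi(n)}{R_n}
\]
are all finite or all infinite.
\end{lemma}
\begin{proof}
The integral equals $\sum_n(\phi(n+1)-\phi(n))\mu_n$. Put $\nu(x)=\sum_{k:\rho_k\ge x}1/q_k$. Considering the smallest index in this sum, we obtain from Lemma \ref{freq} and \eqref{geom}
\[
\tfrac18\nu(8n)\le\mu_n\le1/R_n\le\nu(n)
\]
for large $n$. Multiply by $\phi(n+1)-\phi(n)$ and sum. The outer terms give $\frac18\sum_k\phi(\lfloor\rho_k/8\rfloor+1)/q_k$ and $\sum_k\phi(\rho_k+1)/q_k$. Each converges exactly when the series in (iii) does.
\end{proof}

List the pairs $(s_k,s_k^is_{k-1})$, $k\ge2$, $0\le i<a_{k+1}$, in the lexicographic order of $(k,i)$, as $(X_j,Y_j)$. Then
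\begin{equation}\label{step}
(X_{j+1},Y_{j+1})\text{ is either }(X_j,X_jY_j)\text{ or }(X_jY_j,X_j).
\end{equation}
Put $n_j=|X_jY_j|$, so that $n_{j+1}=n_j+|X_j|$. Let $\pi_j$ be $X_jY_j$ without its last two letters.

\begin{lemma}\label{prefix}
Every right-infinite concatenation of $X_j$ and $Y_j$ begins with $\pi_j$, and all its subwords of length less than $n_j$ are factors.
\end{lemma}
\begin{proof}
The words $s_1s_0$ and $s_0s_1$ differ exactly in their last two letters, and both operations in \eqref{step} preserve this property of a pair. So $X_jY_j$ and $Y_jX_j$ both begin with $\pi_j$. Thus $X_j\pi_j$ and $Y_j\pi_j$ are prefixes of $X_jY_jX_j$ and $Y_jX_jY_j$, and they too begin with $\pi_j$. The first claim follows by induction on the number of blocks. A subword of length less than $n_j$ therefore lies in $X_j\pi_j$ or $Y_j\pi_j$. These are factors because, by Proposition \ref{basic}(b), each element of $\Omega$ is a concatenation of $X_j$ and $Y_j$ in which both occur.
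\end{proof}

The next lemma is a form of the search for squares in \cite{dl1,dkl}.

\begin{lemma}\label{squares}
For every $\omega\in\Omega$ and $k\ge2$ there is $W\in\{s_{k-1},s_k,s_ks_{k-1}\}$ such that $\omega_1\dots\omega_{2|W|-1}$ is a subword of $WWW\cdots$.
\end{lemma}
\begin{proof}
Let $(X,Y)=(s_k,s_{k-1})$, with associated word $\pi$, and partition $\omega$ as in Proposition \ref{basic}(b). Starting with the block containing site $1$, we read $Y\pi$, $XX\pi$ or $XYX\pi$. By Lemma \ref{prefix} this is a prefix of $WWW\cdots$ with $W=Y$, $X$ or $XY$, respectively. In each case at least $2|W|-2$ letters follow the first block.
\end{proof}

We turn to the equation $H_\omega u=Eu$ with $E$ real. Write $V(n)=f(T^n\omega)$ and $U(n)=(u(n),u(n-1))^{\rm t}$. For an interval $I=[a,b]$ of integers, the transfer matrix
\[
M(I)=\begin{pmatrix}E-V(b)&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}E-V(a)&-1\\1&0\end{pmatrix}
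\]
maps $U(a)$ to $U(b+1)$.

\begin{lemma}\label{pert}
Let $A_i,B_i\in SL(2,\RR)$, $P_0=1$ and $P_i=A_i\cdots A_1$. Then $B_n\cdots B_1=P_nK_n$, where
\[
\|K_n-1\|\le\exp\Big(\sum_{i=1}^n\|A_i-B_i\|\,\|P_i\|\,\|P_{i-1}\|\Big)-1 .
\]
\end{lemma}
\begin{proof}
We have $K_i=(1+P_i^{-1}(B_i-A_i)P_{i-1})K_{i-1}$ and $\|P_i^{-1}\|=\|P_i\|$.
\end{proof}

By minimality, the spectrum $\Sigma$ of $H_\omega$ does not depend on $\omega$. By Johnson's theorem \cite{johnson,zhang}, for $E\in\Sigma$ the cocycle is not uniformly hyperbolic, so $H_\omega u=Eu$ has a bounded nonzero solution for some $\omega$. After shifting and passing to a limit, we may take $u$ real with
\begin{equation}\label{bounded}
|u(n)|\le1=u(0)\qquad(n\in\ZZ).
\end{equation}
Let $H_I$ be the restriction of $H_\omega$ to $I$. By unique ergodicity, the normalized eigenvalue counting measures of $H_{[1,n]}$ converge weakly, for every $\omega$, to the density of states measure $\dos$.

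\begin{lemma}\label{count}
Suppose that there are intervals of bounded length and mutual distance at least $3$, whose left endpoints have density at least $d$ in the positive integers, and each of which supports a unit vector $\psi$ with $\|(H_\omega-E)\psi\|\le\delta$. Then $\dos([E-\delta,E+\delta])\ge d$.
\end{lemma}
\begin{proof}
The vectors $\psi$ have disjoint supports, and so do the vectors $(H_\omega-E)\psi$. Hence $H_{[1,n]}$ has at least $dn-o(n)$ eigenvalues in $[E-\delta,E+\delta]$.
\end{proof}

\section{Growth of transfer matrices}
In this section and the next we fix $f\in\Cp$ and $E\in\RR$. We put
\[
\sigma(x)=C_fe^{-\phi(\max(x,0))},\qquad L(n)=\sup\{\log\|M(I)\|:\omega\in\Omega,\ |I|\le n\}.
\]
The function $L$ is nondecreasing and subadditive. The following proposition says that, on the spectrum, the transfer matrices are too small to amplify the influence of distant letters.

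\begin{prop}\label{growth}
Suppose $\sum_k\phi(q_k)/q_k=\infty$ and $(\phi(q_k)/q_k)^{1/k}\to1$. Then $\phi(n)\ge\sqrt n$ for large $n$, and $L(n)=o(\phi(n))$ for every $E\in\Sigma$.
\end{prop}

We work at complex energies. For $t\ge1$ let
\[
F_t(I)=\log|\det(E+ie^{-t}-H_I)|,\qquad F_t(\emptyset)=0,
\]
where the dependence on $\omega$ is left implicit.

\begin{lemma}\label{det}
\begin{itemize}
\item[(a)] $F_t(I)\ge-t$, and $F_t(I)$ is nonincreasing in $t$.
\item[(b)] For adjacent intervals, $|F_t(I\cup J)-F_t(I)-F_t(J)|\le4t$. For intervals $J\subset I$, we have $F_t(J)\le F_t(I)+10t$.
\item[(c)] Changing the potential by at most $e^{-t}/|I|$ at each site changes $F_t(I)$ by at most $1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The corner entry of the resolvent has modulus $e^{-F_t(I)}\le e^t$. Monotonicity is seen by writing the determinant as a product over eigenvalues.

(b) The quotient of the determinants and its reciprocal both have the form $\det(1+K)$, with $K$ of rank at most two and norm at most $e^t$. So both have modulus at most $(1+e^t)^2\le e^{4t}$. The second claim follows from the first and (a).

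(c) Each eigenvalue moves by at most $e^{-t}/|I|$, and $x\mapsto\log|E+ie^{-t}-x|$ is $e^t$-Lipschitz.
\end{proof}

By (a), the function
\[
G(t)=\lim_{n\to\infty}\frac1nF_t([1,n])=\int\log|E+ie^{-t}-x|\,d\dos(x)
\]
is nonnegative and nonincreasing. Letting $t\to\infty$ gives the bound of Craig and Simon \cite{cs},
\begin{equation}\label{logint}
\int\big|\log|E-x|\big|\,d\dos(x)<\infty .
\end{equation}

Call $(q,t)$ \emph{admissible} if $q$ is one of the $q_k$, $k\ge2$, and
\[
q\ge20,\qquad t\ge8\log q,\qquad q\,\sigma(q/4)\le e^{-t}.
\]
Let $|I|\le q/4$, and enlarge $I$ by $\lfloor q/4\rfloor$ sites on each side. The word on the enlarged interval occurs in every interval of length $3q$, for every element of $\Omega$. Each such interval therefore contains, at distance at least $5$ from its ends, a \emph{copy} of $I$: an interval on which the potential is that of $I$ up to an error $e^{-t}/q$.

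\begin{lemma}\label{unif}
Let $(q,t)$ be admissible. Then, for every $\omega$,
\begin{align*}
F_t(I)&\le3qG(t)+15t&&\text{if }|I|\le q/4,\\
F_t(I)&\ge|I|\,\big(G(t)/30-19t/q\big)&&\text{if }|I|\ge3q.
\end{align*}
\end{lemma}
\begin{proof}
Let $F$ be the supremum of $F_t(I)$ over all $\omega$ and all $|I|\le q/4$. Using copies and Lemma \ref{det}, we see that $F_t\ge F-11t$ on every interval of length at least $3q$. Cutting $I$ into such intervals gives
\[
F_t(I)\ge\lfloor|I|/(3q)\rfloor(F-15t)\qquad(|I|\ge3q).
\]
Thus $3qG(t)\ge F-15t$, which is the first claim. Cutting a long interval into pieces of length $\lfloor q/4\rfloor\ge q/5$ gives $F\ge qG(t)/5-4t$. Inserting this in the last display proves the second claim.
\end{proof}

\begin{lemma}\label{loss}
Let $E\in\Sigma$, and let $(q,t)$ and $(Q,s)$ be admissible with $Q\ge30q$ and $s\ge4t$. Then
\[
G(t)-G(s)\ge\min\Big\{\frac{s}{6Q},\ \frac{G(t)}{900}-\frac{6t}q-\frac{6s}Q\Big\}.
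\]
\end{lemma}
\begin{proof}
Take $\omega$ and $u$ as in \eqref{bounded}. Let $\ell=\lfloor Q/10\rfloor$, $I=[-\ell,\ell]$ and $\epsilon=e^{-s}$.

{\it Case 1: $F_s([0,\ell])\ge5s$ and $F_s([-\ell,0])\ge5s$.}
Let $\psi=(H_I-E-i\epsilon)^{-1}\delta_0$, extended by zero. By Cramer's rule and Lemma \ref{det}(b),
\[
|\psi(\ell)|=e^{F_s([-\ell,-1])-F_s(I)}\le e^{-s}\le1/4,
\]
and likewise $|\psi(-\ell)|\le1/4$. We have
\[
(H_\omega-E)\psi=\delta_0+i\epsilon\psi+\psi(\ell)\delta_{\ell+1}+\psi(-\ell)\delta_{-\ell-1}.
\]
The left side pairs to zero with $u$, so $\epsilon\sqrt Q\|\psi\|\ge1/2$. It follows that $\|(H_\omega-E)\psi\|\le4\epsilon\sqrt Q\|\psi\|$. Cut $\ZZ$ into intervals of length $3Q$ and translate $\psi$ to a copy of $I$ in each. By Lemma \ref{count}, the set $\{x:|x-E|\le5\epsilon\sqrt Q\}$ has $\dos$-measure at least $1/(3Q)$. On this set $|E+ie^{-s}-x|\le e^{-3s/4}$, whereas $|E+ie^{-t}-x|\ge e^{-s/4}$. Hence $G(t)-G(s)\ge s/(6Q)$.

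{\it Case 2: $F_s(J)<5s$ for $J=[0,\ell]$ or $J=[-\ell,0]$.}
Cut $[1,3Qn]$ into $n$ intervals of length $3Q$ and choose a copy $J'$ of $J$ in each. Since $3q\le Q/10\le|J|\le Q/4$, Lemmas \ref{det}(c) and \ref{unif} give
\[
F_t(J')-F_s(J')\ge QG(t)/300-5Qt/q-6s.
\]
On the complementary intervals, $F_t-F_s\ge0$. Joining all the pieces costs at most $8n(s+t)\le10ns$. Divide by $3Qn$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $Q_j=q_{10j}$, so that $Q_{j+1}\ge32Q_j$, and let $\eta_j=\phi(Q_j)/Q_j$. This sequence is nonincreasing and not summable, and $\eta_j^{1/j}\to1$. For large $j$ and $Q_j\le n\le Q_{j+1}$,
\begin{equation}\label{low}
\phi(n)\ge n\eta_{j+1}\ge2^{-j}n\ge\sqrt n .
\end{equation}
Put $\vartheta=1-10^{-5}$ and $\eta'_j=\inf_{i\ge0}\vartheta^{-i}\eta_{j+i}$. Since $\vartheta^{-i}\eta_{2i}\to\infty$, treating $i\le j$ and $i>j$ separately shows that $\eta_{2j}\le\eta'_j\le\eta_j$ for large $j$. In particular $\sum\eta'_j=\infty$. For $A\ge1$ define
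\[
\beta_j=\min\{\eta_j'/5,\,A\vartheta^j\},\qquad t_j=\beta_jQ_j,\qquad B_j=\frac16\sum_{i>j}\beta_i .
\]
Then $\vartheta\beta_j\le\beta_{j+1}\le\beta_j$. Hence $t_{j+1}\ge4t_j$ and $B_j/900\ge13\beta_j$.

There is $j_0$, independent of $A$, such that for $j\ge j_0$ we have $\sqrt{Q_j}\le t_j\le\phi(Q_j)/5$ and $(Q_j,t_j)$ is admissible. Choose $A$ so large that $B_{j_0}\ge G(1)$. We claim that $G(t_j)\le B_j$ for all $j\ge j_0$. This holds for $j_0$. If it holds for $j$, then Lemma \ref{loss} gives
\[
G(t_{j+1})\le\max\big\{B_j-\beta_{j+1}/6,\ B_j-B_j/900+12\beta_j\big\}\le B_{j+1}.
\]

The nonzero entries of $M(I)$ are, up to sign, determinants $\det(E-H_J)$ over subintervals $J$, and these are at most $e^{F_t(J)}$ in modulus. Lemma \ref{unif} therefore yields $L(\lfloor Q_j/4\rfloor)\le CQ_j\vartheta^j$. By subadditivity, $L(n)\le C'n\vartheta^j$ for $n\ge Q_j$. Since $\vartheta^j/\eta_{j+1}\to0$, the proposition follows from \eqref{low}.
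\end{proof}

\section{Absence of eigenvalues}
The series in (iii) can diverge for two reasons, and we treat them separately.

\begin{prop}\label{long}
If $\sum_{k:\rho_k(\omega)\ge48q_k}\phi(\rho_k(\omega))/q_k=\infty$, then $H_\omega$ has no eigenvalues.
\end{prop}

\begin{prop}\label{short}
Under the assumptions of Proposition \ref{growth}, for all $\omega\in\Omega$ and $E\in\Sigma$, no nonzero solution of $H_\omega u=Eu$ tends to zero at $+\infty$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{long}]
Suppose $H_\omega u=Eu$ with $u$ real and $\|u\|=1$. Let $\mathcal K$ be the set of $k$ with $\rho_k\ge48q_k$ and $\phi(\rho_k)\ge\sqrt{q_k}$, and put $t_k=\phi(\rho_k)/250$. Since $\sum q_k^{-1/2}<\infty$, we have $\sum_{k\in\mathcal K}t_k/q_k=\infty$. Consider a large $k\in\mathcal K$ and write $q=q_k$, $t=t_k$. Then $q^4\le e^t$ and $\sigma(\rho_k/16)\le e^{-15t}$. In particular,
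\begin{equation}\label{rep}
|V(n+q)-V(n)|\le e^{-15t}\qquad(|n|\le q).
\end{equation}

{\it Claim. For all large $k\in\mathcal K$ there are $n_-\in[-q,0]$ and $n_+\in[0,q]$ with $|U(n_\pm)|<e^{-t}$.}

Otherwise, for infinitely many $k$, we have $e^{-t}\le|U(n)|\le1$ throughout one of these two intervals. There, let $B_n\in SL(2,\RR)$ have orthogonal columns, the first being $U(n)$. Then $\|B_n\|\le e^t$, and $B_{n+1}^{-1}M(\{n\})B_n$ is upper triangular and unipotent, of norm $O(e^{2t})$. So all transfer matrices between sites of this interval have norm $O(qe^{4t})$. By \eqref{rep} and Lemma \ref{pert}, the matrices $M([-q,-1])$, $M([0,q-1])$ and $M([q,2q-1])$ differ by $O(q^4e^{-3t})=o(1)$. We can now use the three-block argument \cite{gordon,dp}. If $x$ is the trace of the middle matrix, the Cayley--Hamilton theorem gives
\[
xU(0)=U(q)+U(-q)+o(1),\qquad xU(q)=U(2q)+U(0)+o(1).
\]
The first identity shows $x\to0$, and the second then shows $U(0)=0$. This contradiction proves the claim.

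Let $\psi$ be the restriction of $u$ to $[n_-,n_+-1]$. Then $\|(H_\omega-E)\psi\|\le2e^{-t}$. Since $U$ never vanishes, $n_\pm\to\pm\infty$ and $\|\psi\|\to1$. Let $n=\lfloor\rho_k/8\rfloor\ge6q>\rho_{k-1}$. By Lemma \ref{freq}, the occurrences of $\omega_{-n}\dots\omega_n$ have density at least $1/(2q)$ and are at least $q$ apart. Each reproduces the potential on $[-q,q]$ up to $e^{-15t}$. Translating $\psi$ to every third occurrence, we obtain from Lemma \ref{count}
\[
\dos(\{x:|x-E|\le3e^{-t_k}\})\ge1/(6q_k).
\]
Remove from $\mathcal K$ the finitely many $k$ not covered by this argument. By \eqref{geom},
\[
\dos(\{x:|x-E|\le3e^{-s}\})\ge\frac1{24}\sum_{k\in\mathcal K,\ t_k\ge s}\frac1{q_k}\qquad(s>0).
\]
The integral over $s$ of the left side is finite by \eqref{logint}, while that of the right side is infinite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
By Proposition \ref{growth},
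\begin{equation}\label{tame}
\sum_nn\,e^{CL(n)}\sigma(n/4-1)<\infty\qquad\text{for every }C.
\end{equation}

{\it Step 1: An approximate trace map.}
Let $j$ be large and $\ell_j=\lfloor n_j/4\rfloor$. For each factor $w$ of length $2\ell_j+1$, let $f_j(w)$ be the value of $f$ at some element of $\Omega$ with central word $w$. Let $W$ be a finite concatenation of $X_j$ and $Y_j$. By Lemma \ref{prefix}, we can apply $f_j$ to the centered windows of $\cdots WWW\cdots$. This gives a periodic potential $V_{j,W}$. Let $\tau_j(W)$ be the trace of its transfer matrix over $|W|$ sites, and put
\[
x_j=\tau_j(X_j),\qquad y_j=\tau_j(Y_j),\qquad z_j=\tau_j(X_jY_j).
\]
Every block is followed by $\pi_j$, so the windows that start in a given block depend only on that block. Thus $\tau_j(W)$ is the trace of a product of two fixed matrices in $SL(2,\RR)$, one for each type of block. By Cayley--Hamilton,
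\[
\tau_j(X_{j+1}Y_{j+1})=x_jz_j-y_j.
\]

Any $\ell_j$ consecutive values of $V_{j,W}$ are determined by a factor of length $3\ell_j$. They are therefore within $\sigma(n_j/4)$ of consecutive values of a potential in \eqref{op}. By Lemma \ref{pert} and \eqref{tame}, the transfer matrices of $V_{j,W}$ over at most $\ell_j$ sites have norm at most $2e^{L(n_j)}$. Those over at most $2n_j$ sites then have norm at most $N_j=(2e^{L(n_j)})^9$.

For $W\in\{X_{j+1},Y_{j+1},X_{j+1}Y_{j+1}\}$ we have $|V_{j+1,W}-V_{j,W}|\le\sigma(n_j/4)$, so Lemma \ref{pert} gives
\[
|\tau_{j+1}(W)-\tau_j(W)|\le\delta_j:=8n_jN_j^3\sigma(n_j/4).
\]
Hence, up to an error $\delta_j$ in each coordinate and according to the case in \eqref{step},
\begin{equation}\label{tm}
(x_{j+1},y_{j+1},z_{j+1})\ \text{ is }\ (x_j,z_j,x_jz_j-y_j)\ \text{ or }\ (z_j,x_j,x_jz_j-y_j).
\end{equation}
Both maps preserve $x^2+y^2+z^2-xyz$. The coordinates in \eqref{tm} are $O(N_j)$, and $\sum N_j^2\delta_j<\infty$ by \eqref{tame}. Therefore
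\begin{equation}\label{fricke}
\sup_j|x_j^2+y_j^2+z_j^2-x_jy_jz_j|<\infty.
\end{equation}

{\it Step 2: Trace bounds.}
We adapt the escape argument of \cite{roberts,dl4}. Put $m_j=\min(|x_j|,|z_j|)$ and $\varepsilon_j=\sum_{i\ge j}\delta_i$, and choose a large $j_1$ with $\varepsilon_{j_1}\le1$. Suppose that, for some $j\ge j_1$,
\begin{equation}\label{esc}
m_j\ge8+\varepsilon_j\quad\text{and}\quad|y_j|\le|x_jz_j|/2.
\end{equation}
Then $|z_{j+1}|\ge|x_jz_j|/2-\delta_j\ge3\max(|x_j|,|z_j|)$. By \eqref{tm}, condition \eqref{esc} passes to $j+1$, and $|z_{j+1}|-\varepsilon_{j+1}\ge|x_jz_j|/4$. Consequently the inequalities
\[
|x_j|-\varepsilon_j\ge4e^{c|X_j|},\qquad|z_j|-\varepsilon_j\ge4e^{cn_j},
\]
which hold at the initial index for some $c>0$, pass to all later indices. This contradicts $|z_j|\le2N_j=e^{o(n_j)}$.

Thus, for $j>j_1$, the inequality $m_j\ge9$ implies $|y_j|>|x_jz_j|/2\ge4|z_j|$. By \eqref{tm}, it then also implies
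\[
m_{j-1}\ge m_j-\delta_{j-1},\qquad|x_{j-1}z_{j-1}|\ge2|x_jz_j|.
\]
If $m_j\ge10$, we can iterate this down to $j_1$ and obtain $|x_{j_1}z_{j_1}|\ge2^{j-j_1}$. So $m_j<10$ for all large $j$. By \eqref{tm}, also $\min(|x_j|,|y_j|)<11$ for all large $j$. Hence either $|x_j|<11$, or both $|y_j|$ and $|z_j|$ are less than $11$. By \eqref{fricke}, the sequence $x_j$ is bounded.

From now on we consider only those $j$ for which $(X_j,Y_j)=(s_k,s_{k-1})$ for some $k$. For these, $Y_j=X_{j-1}$, so $y_j$ is bounded. By \eqref{fricke}, $z_j$ is bounded as well.

{\it Step 3: The two-block argument} (cf.\ \cite{suto}).
Take $W\in\{X_j,Y_j,X_jY_j\}$ from Lemma \ref{squares} and let $p=|W|$. Let $\tilde V$ be a translate of $V_{j,W}$ whose underlying word agrees with $\omega$ on $[1,2p-1]$. For $1\le i\le p$ we have $|V-\tilde V|\le\sigma(i/4-1)$ at the sites $i$ and $2p+1-i$. Let $\tilde M$ be the transfer matrix of $\tilde V$ over $[1,p]$, which is also its transfer matrix over $[p+1,2p]$. Apply Lemma \ref{pert} forwards from $1$, and to the inverse matrices backwards from $2p$. This gives
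\[
\tilde M=M([1,p])K,\qquad\tilde M^{-1}=M([p+1,2p])^{-1}K',
\]
where $K,K'\in SL(2,\RR)$ are bounded independently of $j$ by \eqref{tame}. (This is the usual construction of holonomies, as in \cite{bgv}.) Applying $\tilde M+\tilde M^{-1}=\tau_j(W)$ to $U(p+1)$, we get
\[
K'^{-1}U(2p+1)+K^{-1}U(1)=\tau_j(W)U(p+1).
\]
By Step 2, $|U(1)|\le C(|U(p+1)|+|U(2p+1)|)$ for arbitrarily large $p$.
\end{proof}

\section{Existence of eigenvalues}
\begin{prop}\label{exist}
Suppose the number $\Gamma$ in Lemma \ref{equiv} is finite. Then $f=-\lambda e^{-\phi(r(\omega,\cdot))}$ lies in $\Cp$, and for large $\lambda$ the operator $H_\omega$ has an exponentially decaying eigenfunction.
\end{prop}
\begin{proof}
The numbers $r(\omega,\omega')$ and $r(\omega,\omega'')$ are either equal or both at least $r(\omega',\omega'')$. So $f\in\Cp$ with $C_f=\lambda$. Write $V(m)=-\lambda w_m$, so that $w_0=0$. For integers $r\ge0$ let $Z_r=\{m:r(\omega,T^m\omega)\ge r\}$. These sets decrease from $Z_0=\ZZ$ to $\{0\}$, and the points of $Z_r$ are at least $R_{r-1}$ apart. Put
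\[
\kappa=\lambda e^{-\Gamma}/2,\qquad\epsilon=(\lambda+2)/\kappa^2 .
\]
We assume $\kappa\ge2e^\Gamma$. Note that $\epsilon\to0$ as $\lambda\to\infty$.

Let $\Lambda=[-N,N]$, and let $E\in[0,2]$ be the largest eigenvalue of $H_\Lambda$. By the Perron--Frobenius theorem, its eigenvector $u$ can be normalized by $u(0)=1$, and $E-H_I$ is positive definite for $I\subsetneq\Lambda$. Put $D(I)=\det(E-H_I)$. We show by induction on $r$ that, for $\lambda$ large independently of $r$ and $N$,
\begin{equation}\label{ind}
D(I)\ge\prod_{n\in I}\frac{\lambda w_n}2\qquad\text{for all intervals }I\subset\Lambda\setminus Z_r.
\end{equation}
For $r=0$ there is nothing to prove. Assume \eqref{ind} for $r$.

Let $m\in Z_r$ and $J=[m+1,m+h]\subset\Lambda\setminus Z_r$. Put $D_0=1$ and $D_i=D([m+1,m+i])$. For $j\le r$, the interval $[m+1,m+i]$ contains at most $i/R_{j-1}$ points of $Z_j$. Hence
\[
-\sum_{n=m+1}^{m+i}\log w_n\le i\sum_{j=1}^r\frac{\phi(j)-\phi(j-1)}{R_{j-1}}\le\Gamma i\qquad(i\le h).
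\]
So \eqref{ind} and Hadamard's inequality give $\kappa^i\le D_i\le(\lambda+2)^i$. Let $g_m^h(i)=(E-H_J)^{-1}(m+1,m+i)$. This solves the difference equation with boundary values $1$ at $i=0$ and $0$ at $i=h+1$. Its Wronskian with the solution $i\mapsto D_{i-1}$, where $D_{-1}=0$, is constant. This yields
\begin{equation}\label{green}
0<g_m^h(i)=D_{i-1}\sum_{j=i}^h\frac1{D_{j-1}D_j}\le2(\lambda+2)^{i-1}\kappa^{1-2i}\le\epsilon^i .
\end{equation}
We set $g_m^0=0$. The same statements hold to the left of $m$.

Now let $I\subset\Lambda\setminus Z_{r+1}$ be an interval with $Z=I\cap Z_r\ne\emptyset$. Write $R=R_{r-1}$ and $w=e^{-\phi(r)}$. Then $w_m=w$ on $Z$, and $N\ge R$. Since the $R_n$ are nondecreasing, $w\ge e^{-\Gamma R}$. We have
\[
D(I)=D(I\setminus Z)\det\mathcal J,
\]
where the Schur complement $\mathcal J$ is a tridiagonal matrix indexed by $Z$. If $J$ is the gap between two neighbouring points of $Z$, the corresponding entry has modulus $1/D(J)\le\kappa^{1-R}\le e^\Gamma w$.

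The diagonal entry at $m$ is $E+\lambda w$ minus one term for each side of $m$. The term for the right side is $g_m^\ell(1)$, where $\ell\ge0$ is the length of the adjacent component of $I\setminus Z$. Let $h=\min(\ell,R-1)$, so that $[1,h]\subset\Lambda\setminus Z_r$. By \eqref{green},
\[
g_m^\ell(1)-g_m^h(1)\le2\kappa^{1-2R}\le w.
\]
Since $r(T^{m+i}\omega,T^i\omega)\ge r-i$, subadditivity of $\phi$ gives $|w_{m+i}-w_i|\le we^{i\phi(1)}$. The resolvent identity and \eqref{green} then yield
\[
|g_m^h(1)-g_0^h(1)|\le\lambda w\sum_{i\ge1}(e^{\phi(1)}\epsilon^2)^i .
\]
Moreover $g_0^h(1)\le g_0^N(1)=u(1)$, because the identity in \eqref{green} holds for $[1,N]$ too. We treat the left side in the same way and use $u(1)+u(-1)=E$. It follows that every eigenvalue of $\mathcal J$ is at least
\[
w\Big(\lambda-2-2e^\Gamma-2\lambda\sum_{i\ge1}(e^{\phi(1)}\epsilon^2)^i\Big)\ge\frac{\lambda w}2
\]
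if $\lambda$ is large. Applying \eqref{ind} to the components of $I\setminus Z$ completes the induction.

For large $r$ we have $\Lambda\cap Z_r=\{0\}$, so \eqref{green} gives $|u(n)|\le\epsilon^{|n|}$. Let $N\to\infty$ along a subsequence on which $E$ and all $u(n)$ converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{equiv}, (ii) and (iii) are equivalent. If they fail, Proposition \ref{exist} gives the last assertion of the theorem, and (i) fails. Suppose (iii) holds. If Proposition \ref{long} does not apply, the terms with $\rho_k<48q_k$ have infinite sum. Then $\sum\phi(q_k)/q_k=\infty$, and by (H) Proposition \ref{short} applies. In both cases (i) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) We always have $\rho_k\ge q_k/2-1$. On the other hand $v_0(0)=0$, while one of $v_0(\pm q_k)$ equals $1$, so $\rho_k(v_0)<q_k$. Now use (iii).

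(b) The first claim follows from $\rho_k<\frac32q_{k+1}$. Since $\mu\{\omega_0\ne\omega_{q_k}\}\le2d_k$, we have $\mu\{\rho_k<cq_{k+1}\}\le5c$ for fixed $c>0$ and large $k$. If $\mu(\mathcal E)>0$, the series in (iii) is bounded on a set of measure at least $10c$, for some $c>0$. Integrating over this set gives $\sum\phi(cq_{k+1})/q_k<\infty$. So $\mu(\mathcal E)=0$ in the divergent case. The complement of $\mathcal E$ is then dense, and it is a $G_\delta$ because each $\rho_k$ is continuous.
\end{proof}

The proof of Theorem \ref{counter} uses a chain with two bond strengths and a zero mode of the Su--Schrieffer--Heeger type \cite{ssh}. Let $S$ be the substitution $1\mapsto101$, $0\mapsto1$. Define $w=w^{(m)}\in\{0,1\}^\ZZ$ by
\[
w_0w_1\dots=S^m(1010\dots),\qquad w_{-1-n}=w_n.
\]
Since $S(0)$ and $S(1)$ are palindromes, $w$ is the image under $S^m$ of $\cdots(10)(10)\,1\,(10)(10)\cdots$.

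\begin{lemma}\label{mode}
Let $\tau=6^{-m}$. The equation $\tau^{w_{n-1}}\varphi_{n-1}+\tau^{w_n}\varphi_{n+1}=0$ has a solution with $\varphi_0=1$ and $\|\varphi\|_{\ell^1}\to1$ as $m\to\infty$.
\end{lemma}
\begin{proof}
Let $h_m(n)=\sum_{i=0}^{n-1}(-1)^iw^{(m)}_i$. A solution is given by $\varphi_{\pm2n}=(-1)^n\tau^{h_m(2n)}$, with $\varphi=0$ at odd sites. We have $h_0(n)=\lceil n/2\rceil$ and $h_m(1)=1$.

The words $S(0)$ and $S(1)$ have odd length, and the zeros of $w^{(m+1)}$ are the middle letters of the blocks $S(1)$. Let $n'$ be the number of blocks $S(w_i^{(m)})$ whose middle letter lies in $[0,n-1]$. Then
\[
h_{m+1}(n)=\sum_{i=0}^{n-1}(-1)^i+h_m(n')\ge h_m(n').
\]
For $n\ge2$ we have $n'\ge\max(1,\lfloor n/3\rfloor)\ge n/5$. By induction, $h_m(n)\ge n/(2\cdot5^m)$. As $h_m$ takes integer values, $\|\varphi\|_{\ell^1}\le1+2\cdot5^m\tau/(1-\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
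Fix $E=5/2$. We construct $\alpha$ and $f$ in stages. A stage consists of digits $a_1,\dots,a_k$, a translate $\xi$ of $\cdots s_ks_k\,s_{k-1}\,s_ks_k\cdots$, a locally constant $f$ on $\{0,1\}^\ZZ$, and a real solution of $H_\xi u=Eu$ with $u(0)=1$ and $\|u\|<2$. We start with $k=1$, $a_1=1$, the single letter $0$ of $\xi$ at the origin, $f(\omega)=\frac32(1-\omega_0)$ and $u(n)=2^{-|n|}$.

Given a stage, take $m$ large and $a=m^2$. Append the digit $a$, then $m+1$ digits $2$, and then the digit $1$. Constants below depend on the given stage but not on $m$.

{\it The new sequence.}
Write $A=s_k$, $B=s_{k-1}$, $P=A^aB$ and $Q=A^{a+1}B$. Then $s_{k+1}=P$ and $s_{k+2}=PPA$. On two-sided sequences, $1\mapsto110$, $0\mapsto1$ agrees with $S$ up to translation. Likewise $1\mapsto PPA$, $0\mapsto P$ agrees with $1\mapsto PQ$, $0\mapsto P$. We may therefore take the new sequence $\xi'$ to be the image of $w^{(m)}$ under $1\mapsto PQ$, $0\mapsto P$.

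For each block $B$ of $\xi'$, mark the site whose position relative to $B$ is that of the origin in $\xi$. The gaps between marked sites have length $|P|$ or $|Q|$. Since $AB\ne BA$, the set $\{n:\xi_n\ne\xi_{n+|A|}\}$ is finite and nonempty. So some central word of $\xi$ occurs only once in $\xi$. For large $m$, its occurrences in $\xi'$ are exactly at the marked sites.

{\it Reduction to the marked sites.}
Outside a fixed interval $(-n_0,n_0)$, the potential of $\xi$ coincides on each side with a translate of a single $|A|$-periodic potential. Thus $u$ is a Floquet solution on each side, with multiplier $\zeta^{-1}$ on the right and $\zeta$ on the left, where $|\zeta|>1$. Put $\delta=|\zeta|^{-a}$.

Consider a gap of $\xi'$, translated to $[0,\ell]$. Let $u^-$ be the solution that equals $u(n)$ on $[0,\ell-n_0]$, and $u^+$ the solution that equals $u(n-\ell)$ on $[n_0,\ell]$. Each is $O(\delta)$ on the remaining $n_0$ sites. On $[n_0,\ell-n_0]$ they are Floquet solutions with different multipliers, so their Wronskian is nonzero. It is multiplied by $\zeta^{-1}$ when $\ell$ increases by $|A|$, so its modulus is comparable to $\delta$. The solution with values $1$ at $0$ and $0$ at $\ell$ is
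\[
\frac{u^--u^-(\ell)u^+}{1-u^-(\ell)u^+(0)} .
\]
It differs from $u$ by $O(\delta)$ in $\ell^2([0,\ell])$. Denote its value at $\ell-1$ by $b_P$ or $b_Q$, according to the gap. This value is the Wronskian divided by $1+O(\delta^2)$, so $|b_P|$ and $|b_Q|$ are comparable to $\delta$. It is also the value at $1$ of the solution with the opposite boundary values.

Extend any sequence $\psi$ on the marked sites to a function $u'$ that solves the equation inside all gaps. By the triangle inequality,
\begin{equation}\label{norm}
\|u'\|\le(\|u\|+O(\delta))\|\psi\|_{\ell^1}.
\end{equation}
Add $g_i$ to the potential at the $i$th marked site. The equation at that site becomes
\begin{equation}\label{eff}
b_{i-1}\psi_{i-1}+(c_i+g_i)\psi_i+b_i\psi_{i+1}=0 .
\end{equation}
Here $b_i\in\{b_P,b_Q\}$, and $c_i=O(\delta)$ depends only on the two adjacent gaps.

{\it Choice of the perturbation.}
Each letter $0$ of $w^{(m)}$ corresponds to one gap, and each letter $1$ to two. At the marked site inside a letter $1$, set $c_i+g_i=-b_Q/\tau$, where $\tau=6^{-m}$. There \eqref{eff} reads
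\[
\psi_i=\tau(b_P\psi_{i-1}+b_Q\psi_{i+1})/b_Q.
\]
Eliminating $\psi_i$ produces a bond $\tau b_P$ between its two neighbours, and diagonal terms $O(\delta)$ at them. At the remaining marked sites, choose $g_i$ to cancel all diagonal terms. What is left is $b_P$ times the equation in Lemma \ref{mode}. Take the solution from that lemma and put the origin at the site of $\varphi_0$. Then $u'(0)=1$ and $\|\psi\|_{\ell^1}\to1$. By \eqref{norm}, $\|u'\|<2$ for large $m$.

The number $g_i$ depends only on the preceding gap and the two following gaps. Hence the perturbation has the form $g(T^n\xi')$, where $g$ depends on the letters in $[-3|Q|,3|Q|]$ and $\|g\|_\infty=O(6^m|\zeta|^{-m^2})$. Since $\phi(3|Q|)=o(m^2)$, the constant $C_g=2\|g\|_\infty e^{\phi(3|Q|)}$ tends to zero. Furthermore, for large $m$ the new denominators are at most $4^m$. They contribute at least $m/\log4^m>1/2$ to $\sum\phi(q_j)/q_j$. We take $\xi'$, $f+g$ and $u'$ as the next stage.

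{\it The limit.}
At the $i$th stage choose $m$ so large that also $C_g\le2^{-i}$. The digits define an $\alpha$ with $\sum\phi(q_j)/q_j=\infty$, so (ii) holds on $\Omega$ by Lemmas \ref{freq} and \ref{equiv}. The sampling functions converge uniformly, and the limit restricts to an element of $\Cp$. Along a subsequence, the sequences $\xi$ and the solutions converge pointwise, to $\omega$ and $u$ say. By Lemma \ref{prefix}, $\omega\in\Omega$. Finally, $H_\omega u=Eu$, $u(0)=1$ and $\|u\|\le2$.
\end{proof}

\end{document}
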